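\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\verti}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}^2_*}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\su}[1]{^{\mathrm{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
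\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ch}{Chern}

\title[A short proof of the lack of quantisation]{Spin transport on the honeycomb
structure: a short proof of the quadratic bound and of the lack of quantisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fresta and Marcelli proved that the Kubo spin conductivity of a rotation symmetric
honeycomb insulator does not depend on the choice of the spin current, that under
time-reversal symmetry it is quantised up to an error quadratic in the
spin-non-conserving terms, and that this order is optimal. We give a short proof of
all three statements. The upper bound, with an explicit constant, holds because the
conductivity is an even function of the spin-flip coupling. Optimality follows by
writing the conductivity of the tight-binding model of silicene as the integral of
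an explicit non-negative function. In this model the conductivity takes every value
in $(0,\frac1{2\pi}]$ while the gap stays open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hall conductivity of a two-dimensional periodic insulator is a Chern number
divided by $2\pi$ \cite{TKNN,AvSeSi}. Time-reversal symmetry forces this number to
vanish, but leaves room for a $\Z_2$-valued invariant, the Fu--Kane--Mele index
\cite{KM1,KM2}. If the spin component $S_z$ is conserved, the spin Hall conductivity
lies in $\frac1{2\pi}\Z$, and the index is the parity of the corresponding integer.
If $S_z$ is not conserved, even the spin current is ambiguous: besides the
\emph{conventional} current there is the \emph{proper} one proposed in \cite{SZXN}.

The non-conserving case was studied rigorously in \cite{Sch,MaPaTa,MaPaTe}. In
particular, Marcelli, Panati and Teufel \cite{MaPaTe} showed that a discrete rotation
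symmetry can make the two currents equivalent, and they bounded the deviation from
the quantised value linearly in $[H,S_z]$. Monaco and Ul\v{c}akar \cite{MoUl} found a
quadratic deviation numerically. Fresta and Marcelli \cite{FM} then proved that on
the honeycomb structure the deviation is at most quadratic, and exactly quadratic for
some models. The purpose of this paper is to give a simpler proof of their main
theorem, \cite[Theorem~1.1]{FM}.

We use the setting of \cite{FM}, recalled in Sections \ref{sec:honeycomb} and
\ref{sec:transport}. Let $\Pc$ be the set of short-range, periodic and
$2\pi/3$-rotation symmetric self-adjoint operators. With $X_1,X_2$ the position
operators and $\mu\in\R$, put
\[
\verti{A}:=\|A\|+\sum_{j=1}^2\|[A,X_j]\|,\qquad
\delta:=\dist(\mu,\spec H),\qquad v:=\max_{j=1,2}\|[H,X_j]\|.
\]
The pair $(H,\mu)$ is an \emph{insulator} if $\delta>0$. It \emph{almost conserves
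the spin} if $\verti{[H,S_z]}<\delta$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every insulator $(H,\mu)$ with $H\in\Pc$, the conventional and the proper
spin conductivity tensors exist and coincide. If $H$ is inversion symmetric, their
common value $\sigma\su{s}(H,\mu)$ satisfies $\sigma\su{s}_{ij}=-\sigma\su{s}_{ji}$
for $i,j=1,2$.
\item For every time-reversal symmetric insulator $(H,\mu)$ with $H\in\Pc$,
\[
\dist\Big(\sigma\su{s}_{12}(H,\mu),\frac1{2\pi}\Z\Big)
\le \frac{16(v+\delta)^2}{\delta^4}\,\verti{[H,S_z]}^2 .
\]
\item There are time-reversal symmetric insulators $(K_\lambda,0)$, $\lambda\in\R$,
with $K_\lambda\in\Pc$ and with $\verti{[K_\lambda,S_z]}$ a fixed positive multiple
of $|\lambda|$, and there is a constant $C>0$, such that for all sufficiently small
$|\lambda|$ the insulator $(K_\lambda,0)$ almost conserves the spin and
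\[
\dist\Big(\sigma\su{s}_{12}(K_\lambda,0),\frac1{2\pi}\Z\Big)
\ge C\,\verti{[K_\lambda,S_z]}^2 .
\]
\end{enumerate}
\end{theorem}

Part (i) is Proposition \ref{prop:equal}, part (ii) follows from Proposition
\ref{prop:quadratic}, and part (iii) from Theorem \ref{thm:example}. We rely only on
textbook facts: the Bloch--Floquet decomposition, the integrality of the Chern number
and the integral formula for the degree of a map. No result of \cite{FM} is assumed.

For (i) we condense the symmetry arguments of \cite{MaPaTe,FM}; no new idea is
involved. For (ii) we multiply the spin-flip part of $H$, defined as in \cite{Sch},
by a parameter $\lambda$. Conjugation by $2S_z$ turns $\lambda$ into $-\lambda$ and
leaves the conductivity unchanged, so its Taylor expansion has no linear term. In
\cite{FM} the same conjugation is applied to single commutators, after the
conductivity has been decomposed into several traces. Applying it once to the
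Hamiltonian removes the need for that decomposition.

The main simplification is in (iii). The proof in \cite{FM} determines the phase
diagram of an extended Kane--Mele model and derives an imaginary-time formula from
the KMS condition on Fock space. It then evaluates the jump of the conductivity
across a gap closing, partly by computer algebra, and concludes by contradiction. We
use instead the Hamiltonian introduced for silicene by Liu, Jiang and Yao
\cite{LJY}. Its Rashba term anticommutes with the rest of the Hamiltonian. As a
result the gap never closes, and the Rashba coupling enters the Kubo formula only by
enlarging a denominator. The numerator is a sum of squares, so the conductivity
strictly decreases.

This choice of model has clear precedents in physics. Kubo formulas for Hamiltonians
built from five anticommuting matrices go back at least to \cite{MNZ,QWZ}. Closest to
our Section \ref{sec:example} is the work of Dyrda{\l} and Barna\'s \cite{DB}, see
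also \cite{Mat}. They treated the continuum Dirac approximation of the same model and
found that the Rashba coupling $\lambda$ multiplies the conductivity by
$(1+\mathrm{const}\cdot\lambda^2)^{-1}$. To obtain a statement about the lattice one
must exclude a compensation from the rest of the Brillouin torus, and this is what
the sum of squares does. The results of \cite{FM} that are specific to the extended
Kane--Mele model, such as the value of the jump, are not part of Theorem
\ref{thm:main} and are not reproved here.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:honeycomb} fixes the notation.
Section \ref{sec:transport} defines the spin conductivity and proves (i) and (ii).
Section \ref{sec:example} computes the conductivity of the silicene model and
proves (iii).

\section{The honeycomb structure}\label{sec:honeycomb}

With indices taken modulo $3$, let
\[
d_1=\tfrac12(1,-\sqrt3),\qquad d_2=\tfrac12(1,\sqrt3),\qquad d_3=(-1,0),\qquad
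a_j=d_{j+1}-d_{j+2}.
\]
The Bravais lattice is $\Gamma=\Z a_1+\Z a_2$. The honeycomb structure $\Cr$ is the
union of the sublattices $\Gamma_A=\Gamma$ and $\Gamma_B=\Gamma+d_3$. We work on
$\ell^2(\Cr)\otimes\C^2$, where $X_j$ is multiplication by $x_j$, the Pauli matrices
$s_x,s_y,s_z$ act on $\C^2$, and $S_z=\frac12s_z$.

The kernel $A(x,y)$ of an operator $A$ takes values in the $2\times2$ matrices, whose
trace we denote by $\tr$. We call $A$ \emph{periodic} if
$A(x+\gamma,y+\gamma)=A(x,y)$ for all $\gamma\in\Gamma$, and \emph{short-range} if
$|A(x,y)|\le C\ee^{-|x-y|/\xi}$ for some $C,\xi>0$.

Let $\mathrm R$ be the counterclockwise rotation of the plane by $2\pi/3$. It
permutes the $d_j$ cyclically, and likewise the $a_j$, so it preserves each
sublattice. The \emph{rotation} and \emph{time-reversal} operators are
\[
(R\psi)(x)=\ee^{-\frac{2\pi\ii}3S_z}\psi(\mathrm R^{-1}x),\qquad
(\Theta\psi)(x)=\ii s_y\overline{\psi(x)} .
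\]
We shall consider bounded invertible operators $U$ such that
\begin{equation}\label{eq:U}
U^{-1}XU=OX+x_0,\qquad U^{-1}S_zU=\pm S_z,
\end{equation}
where $X=(X_1,X_2)$, $O$ is an orthogonal matrix and $x_0\in\R^2$. The operator $R$
is one of them, with $O=\mathrm R$, $x_0=0$ and the plus sign. An \emph{inversion} is
such a $U$ with the minus sign and with $O=\diag(1,-1)$ or $O=\diag(-1,1)$. An
operator is rotation, time-reversal or inversion \emph{symmetric} if it commutes with
$R$, with $\Theta$, or with some inversion, respectively.

Let $\Gamma^*$ be the dual lattice and $\T=\R^2/\Gamma^*$ the Brillouin torus. The
Bloch--Floquet fibre of a bounded periodic operator $A$ is the $4\times4$ matrix
$A(k)$ with blocks
\[
A(k)_{\alpha\beta}=\sum_{y\in\Gamma_\beta}A(x,y)\,\ee^{\ii k\cdot(y-x)},
\qquad x\in\Gamma_\alpha,
\]
where $\alpha,\beta$ label the sublattices. It satisfies
\begin{equation}\label{eq:equiv}
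A(k+q)=W_q^{-1}A(k)W_q,\qquad q\in\Gamma^*,
\end{equation}
where $W_q=\diag(1,\ee^{\ii q\cdot d_3})$ acts on the sublattice index. The map
$A\mapsto A(\cdot)$ is an isometric $*$-isomorphism onto the essentially bounded
matrix functions obeying \eqref{eq:equiv}. Short-range operators have smooth fibres.
If $A(\cdot)$ is $C^1$, then $A$ preserves the domain of $X_j$, and
\begin{equation}\label{eq:der}
\big(\ii[A,X_j]\big)(k)=\partial_jA(k),\qquad \partial_j:=\partial/\partial k_j .
\end{equation}

\section{Spin transport}\label{sec:transport}

In this section $(H,\mu)$ is an insulator with $H\in\Pc$. Replacing $H$ by $H-\mu$,
we assume $\mu=0$ and drop it from the notation.

\subsection{Trace per unit volume}

For odd $L$, let $C_L=\{\alpha_1a_1+\alpha_2a_2:|\alpha_1|,|\alpha_2|\le L/2\}$. This
parallelogram has area $|C_L|=\frac{3\sqrt3}2L^2$ and contains $L^2$ sites of each
sublattice. When the limit exists, set
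\[
\tau(A):=\lim_{L\to\infty}\frac1{|C_L|}\sum_{x\in C_L\cap\Cr}\tr A(x,x).
\]
If $A$ is bounded and periodic, then
\begin{equation}\label{eq:tau}
\tau(A)=\frac{\tr A(0,0)+\tr A(d_3,d_3)}{|C_1|}
=\int_{\T}\frac{\dd k}{(2\pi)^2}\Tr A(k).
\end{equation}
On such operators $\tau$ is therefore cyclic, and
$|\tau(A)|\le 4\|A\|/|C_1|\le\frac\pi2\|A\|$.

An operator $U$ as in \eqref{eq:U} maps the spin space at $x$, which is a joint
eigenspace of $X$, onto the spin space at $u(x)=Ox+x_0$. The map $u$ is an isometry
of $\Cr$, so it preserves or exchanges the two sublattices. Hence, for $A$ bounded
and periodic,
\begin{equation}\label{eq:inv}
\tr\,(U^{-1}AU)(x,x)=\tr A(u(x),u(x)),\qquad \tau(U^{-1}AU)=\tau(A).
\end{equation}

\subsection{Linear response \`a la Kubo}

Let $P=\chi_{(-\infty,0]}(H)$ be the Fermi projection and $J_j=\ii[H,X_j]$ the charge
current. By the gap condition and the Riesz formula, $P(k)$ is smooth. If an electric
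field in direction $j$ is switched on at rate $\eta>0$, the first-order change of the
state is the bounded, periodic, self-adjoint operator
\[
L_{\eta,j}:=\ii\int_{-\infty}^0\ee^{\eta t}\,\ee^{\ii tH}[X_j,P]\,\ee^{-\ii tH}\,\dd t .
\]
Its fibre is $C^1$, because the first $k$-derivatives of $\ee^{\ii tH(k)}$ are
$O(|t|)$.

At a given $k$, subscripts $nm$ denote matrix elements in an orthonormal eigenbasis
of $H(k)$ with eigenvalues $E_n$. We put $f_n=1$ if $E_n<0$, and $f_n=0$ otherwise.

\begin{lemma}\label{lem:kubo}
The limit $L_j=\lim_{\eta\to0^+}L_{\eta,j}$ exists in norm. One has $(L_j)_{nm}=0$ if
$f_n=f_m$, and otherwise
\begin{equation}\label{eq:L}
(L_j)_{nm}=\frac{\ii\,(\partial_jP)_{nm}}{E_n-E_m}
=\ii\,\frac{f_n-f_m}{(E_n-E_m)^2}\,(\partial_jH)_{nm}.
\end{equation}
Equivalently, with $G=(H-\ii\omega)^{-1}$,
\begin{equation}\label{eq:green}
L_j=\frac{\ii}{2\pi}\int_\R G^2J_jG\,\dd\omega .
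\end{equation}
\end{lemma}

\begin{proof}
Differentiating $P^2=P$ shows that $(\partial_jP)_{nm}=0$ if $f_n=f_m$.
Differentiating $[H,P]=0$ gives
\begin{equation}\label{eq:dP}
(E_n-E_m)(\partial_jP)_{nm}=(f_n-f_m)(\partial_jH)_{nm}.
\end{equation}
By \eqref{eq:der}, $(L_{\eta,j})_{nm}=-(\partial_jP)_{nm}/(\eta+\ii(E_n-E_m))$. Since
$|E_n-E_m|\ge2\delta$ when $f_n\ne f_m$, this converges uniformly in $k$, and the
limit is \eqref{eq:L}. Finally, by residues,
\[
\frac1{2\pi}\int_\R\frac{\dd\omega}{(E_n-\ii\omega)^2(E_m-\ii\omega)}
\]
vanishes if $f_n=f_m$ and equals $(f_n-f_m)/(E_n-E_m)^2$ otherwise. This proves
\eqref{eq:green}.
\end{proof}

Both formulas are familiar from the theory of the Hall effect \cite{TKNN,IM}. The
second takes the place of the imaginary-time representation in \cite{FM}.

\subsection{Spin conductivity}

\begin{definition}
Let $\mathscr T=\ii[H,S_z]$ be the spin torque. The conventional and the proper spin
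currents are
\[
J_i\su{conv}=\tfrac12(J_iS_z+S_zJ_i),\qquad
J_i\su{prop}=\ii[H,X_iS_z]=J_iS_z+X_i\mathscr T .
\]
For $\sharp\in\{\mathrm{conv},\mathrm{prop}\}$, the associated spin conductivity is
$\lim_{\eta\to0^+}\re\tau(J_i^\sharp L_{\eta,j})$.
\end{definition}

The kernel of $J_i\su{prop}L_{\eta,j}$ makes sense because $\mathscr TL_{\eta,j}$ has
a $C^1$ fibre, and so preserves the domain of $X_i$.

\begin{proposition}\label{prop:equal}
Both spin conductivities exist and are equal to
\begin{equation}\label{eq:sigma}
\sigma\su{s}_{ij}=\tau(J_i\su{conv}L_j).
\end{equation}
If $H$ is inversion symmetric, the matrix $\sigma\su{s}$ is antisymmetric.
\end{proposition}

\begin{proof}
If $U$ satisfies \eqref{eq:U} and commutes with $H$, it also commutes with $P$, and
\begin{equation}\label{eq:vector}
U^{-1}J_i\su{conv}U=\pm\sum_lO_{il}J_l\su{conv},\qquad
U^{-1}L_{\eta,j}U=\sum_lO_{jl}L_{\eta,l}.
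\end{equation}
Define $w(x)\in\C^2$ by $w_j(x)=\tr\,(\mathscr TL_{\eta,j})(x,x)$. As $R$ commutes
with $\mathscr T$, \eqref{eq:inv} and \eqref{eq:vector} give
$w(\mathrm Rx)=\mathrm Rw(x)$. On the other hand $w(\mathrm Rx)=w(x)$, because $x$
and $\mathrm Rx$ lie in the same sublattice. Since $1$ is not an eigenvalue of
$\mathrm R$, we get $w=0$. Thus $\tr\,(X_i\mathscr TL_{\eta,j})(x,x)=x_iw_j(x)=0$ at
every site. Using $\overline{\tau(A)}=\tau(A^*)$ and cyclicity, we obtain
\[
\re\tau(J_i\su{prop}L_{\eta,j})=\re\tau(J_iS_zL_{\eta,j})=\tau(J_i\su{conv}L_{\eta,j}).
\]
Lemma \ref{lem:kubo} now yields \eqref{eq:sigma}.

By \eqref{eq:inv} and \eqref{eq:vector}, $\sigma\su{s}=\pm O\sigma\su{s}O^{\mathsf T}$.
For $U=R$ this says that $\sigma\su{s}$ commutes with $\mathrm R$, whence
$\sigma\su{s}_{12}=-\sigma\su{s}_{21}$. For an inversion it gives
$\sigma\su{s}_{ii}=-\sigma\su{s}_{ii}$.
\end{proof}

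\subsection{Spin-non-conserving contributions}

We start with the well-known conserving case. Let $Q(k)$ be a smooth family of
orthogonal projections obeying \eqref{eq:equiv}. Since $W_q$ does not depend on $k$,
the ranges of $Q(k)$ form a vector bundle over $\T$ with connection $Q\,\dd$. Its
Chern number
\[
\Ch(Q)=\frac1{2\pi\ii}\int_{\T}\Tr\big(Q[\partial_1Q,\partial_2Q]\big)\,\dd k
\]
is an integer, see \cite[Appendix~C]{MS} and \cite{AvSeSi}.

\begin{lemma}\label{lem:conserved}
If $H$ commutes with $S_z$ and with $\Theta$, then
$\sigma\su{s}_{12}\in\frac1{2\pi}\Z$.
\end{lemma}

\begin{proof}
The operators $H$, $P$ and $L_2$ split into spin-up and spin-down blocks. In each
block, \eqref{eq:L} and \eqref{eq:dP} give
\[
\Tr(\partial_1H\,L_2)=\ii\sum_{n,m}(f_n-f_m)(\partial_1P)_{mn}(\partial_2P)_{nm}
=-\ii\Tr\big(P[\partial_1P,\partial_2P]\big).
\]
By \eqref{eq:tau} and \eqref{eq:sigma},
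$\sigma\su{s}_{12}=\frac1{4\pi}\big(\Ch(P^\uparrow)-\Ch(P^\downarrow)\big)$.
Time-reversal symmetry implies $P^\downarrow(k)=\overline{P^\uparrow(-k)}$, so
$\Ch(P^\downarrow)=-\Ch(P^\uparrow)$.
\end{proof}

In general, write $H=H\su{sc}+H\su{snc}$, where
\[
H\su{sc}=\tfrac12(H+s_zHs_z),\qquad H\su{snc}=\tfrac12(H-s_zHs_z)=[H,S_z]\,s_z .
\]
Both parts belong to $\Pc$, and both are time-reversal symmetric if $H$ is. The first
commutes with $S_z$ and the second anticommutes with it. Since $s_z$ is unitary and
commutes with $X$,
\begin{equation}\label{eq:Jsc}
J_i\su{conv}=\ii[H\su{sc},X_i]\,S_z,\qquad
\varepsilon:=\verti{[H,S_z]}=\verti{H\su{snc}} .
\end{equation}

\begin{proposition}\label{prop:quadratic}
If $g:=\delta-\varepsilon>0$, then $(H\su{sc},0)$ is an insulator and
\[
\big|\sigma\su{s}_{ij}(H)-\sigma\su{s}_{ij}(H\su{sc})\big|
\le\frac{v(v+g)}{g^4}\,\varepsilon^2 .
\]
\end{proposition}

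\begin{proof}
For $|\lambda|\le1$ let $H_\lambda=H\su{sc}+\lambda H\su{snc}$, so that $H_1=H$ and
\begin{equation}\label{eq:flip}
s_zH_\lambda s_z=H_{-\lambda}.
\end{equation}
For $\lambda\ge0$ we have $\|H_\lambda-H\|\le\varepsilon$, hence
$\dist(0,\spec H_\lambda)\ge g$. By \eqref{eq:flip} this bound holds for $\lambda<0$
too. Conjugation by $s_z$ fixes $X$, $S_z$ and $\tau$, so \eqref{eq:flip} also shows
that $F(\lambda):=\sigma\su{s}_{ij}(H_\lambda)$ is \emph{even}.

It remains to bound $F''$. By \eqref{eq:green} and \eqref{eq:sigma},
\[
F(\lambda)=\frac\ii{2\pi}\int_\R\tau\big(J_i\su{conv}\,G^2JG\big)\,\dd\omega,\qquad
G=(H_\lambda-\ii\omega)^{-1},\quad J=\ii[H_\lambda,X_j].
\]
Here $\|G\|\le r:=(g^2+\omega^2)^{-1/2}$. Since $H_\lambda$ is a convex combination
of $H$ and $s_zHs_z$, we have $\|J\|\le v$. By \eqref{eq:Jsc}, $J_i\su{conv}$ does
not depend on $\lambda$ and has norm at most $v/2$. The $\lambda$-derivatives satisfy
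$G'=-GH\su{snc}G$, $\|J'\|\le\varepsilon$ and $J''=0$. We may therefore differentiate
under the integral, and the Leibniz rule gives
\[
\|(G^2JG)''\|\le\varepsilon^2\,(12\,v\,r^5+6\,r^4).
\]
Using $|\tau(A)|\le\frac\pi2\|A\|$, $\int r^5\dd\omega=4/(3g^4)$ and
$\int r^4\dd\omega=\pi/(2g^3)$, we find
\[
|F''|\le\frac{v\,\varepsilon^2}{8}\Big(\frac{16v}{g^4}+\frac{3\pi}{g^3}\Big)
\le\frac{2v(v+g)}{g^4}\,\varepsilon^2 .
\]
As $F'(0)=0$, Taylor's theorem gives $|F(1)-F(0)|\le\frac12\sup|F''|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $\varepsilon\le\delta/2$, use Proposition \ref{prop:quadratic}, where now
$\delta/2\le g\le\delta$, and apply Lemma \ref{lem:conserved} to $H\su{sc}$. If
$\varepsilon>\delta/2$, the right-hand side of the claimed inequality exceeds $4$,
while the left-hand side is at most $\frac1{4\pi}$.
\end{proof}

\section{An explicit model and lack of quantisation}\label{sec:example}

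\subsection{The silicene model}

Let $\nu=1$ on $\Gamma_A$ and $\nu=-1$ on $\Gamma_B$. For $p\in\R^2$ write
$p\wedge s=p_1s_y-p_2s_x$. We define $K_\lambda=K_0+\lambda V$ by
\begin{equation}\label{eq:model}
K_\lambda\big(x,x+\nu(x)d_j\big)=1,\qquad
K_\lambda(x,x\pm a_j)=\pm\frac\ii2\,\nu(x)\,(s_z+\lambda\,a_j\wedge s),
\end{equation}
for $x\in\Cr$ and $j=1,2,3$, all other entries being zero. This is the Hamiltonian of
\cite{LJY} for a particular choice of couplings. The operator $K_0$ is a
spin-conserving Kane--Mele Hamiltonian, and $V$ is a next-to-nearest-neighbour Rashba
term. Unlike the corresponding term in \cite{FM}, it carries the sublattice
sign~$\nu$.

The operator $K_\lambda$ is self-adjoint, periodic and of finite range. It commutes
with $\Theta$ because $\ii s_x$, $\ii s_y$ and $\ii s_z$ do. It commutes with $R$
because conjugation by $\ee^{-\frac{2\pi\ii}3S_z}$ fixes $s_z$ and sends $p\wedge s$
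to $(\mathrm Rp)\wedge s$. So $K_\lambda\in\Pc$. Moreover $K_\lambda\su{sc}=K_0$ and
$K_\lambda\su{snc}=\lambda V$.

\subsection{Spectrum and curvature}

Put $\theta_j=k\cdot d_j$ and $\phi_j=k\cdot a_j=\theta_{j+1}-\theta_{j+2}$, and let
$\rho_1,\rho_2,\rho_3$ be the Pauli matrices acting on the sublattice index. The
fibre of \eqref{eq:model} is
\begin{equation}\label{eq:fibre}
K_\lambda(k)=h_1\rho_1+h_2\rho_2+h_3\,\rho_3s_z+\lambda\,\rho_3\,(b\wedge s),
\end{equation}
where
\[
h=\Big(\sum_j\cos\theta_j,\ -\sum_j\sin\theta_j,\ -\sum_j\sin\phi_j\Big),\qquad
b=-\sum_ja_j\sin\phi_j .
\]
The five matrices $\rho_1,\rho_2,\rho_3s_x,\rho_3s_y,\rho_3s_z$ anticommute pairwise
and square to $1$. Therefore
\begin{equation}\label{eq:E}
K_\lambda(k)^2=E^2,\qquad E:=\big(|h|^2+\lambda^2|b|^2\big)^{1/2}.
\end{equation}
We have $h_1=h_2=0$ exactly when the three numbers $\ee^{\ii\theta_j}$ form an
equilateral triangle, that is, when
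\begin{equation}\label{eq:dirac}
\phi_1\equiv\phi_2\equiv\phi_3\equiv\pm\tfrac{2\pi}3\pmod{2\pi}.
\end{equation}
At these points $h_3=\mp\frac{3\sqrt3}2$. Hence $E\ge\min|h|>0$, and $(K_\lambda,0)$
is an insulator for every $\lambda\in\R$.

Let $N:=-h\cdot(\partial_1h\times\partial_2h)$. Up to a constant factor, $N/|h|^3$ is
the Berry curvature of the spin-up block of $K_0$, which is a Haldane model
\cite{Hal}. We need to know that it does not change sign.

\begin{lemma}\label{lem:squares}
With $c_j=\cos\phi_j$,
\[
N=\frac{\sqrt3}2\Big(h_3^2+\sum_{j<l}(c_j-c_l)^2\Big)
\qquad\text{and}\qquad \int_{\T}\frac N{|h|^3}\,\dd k=4\pi .
\]
\end{lemma}

\begin{proof}
We have $\sum_j\dd\theta_j=0$ and
$\dd\theta_j\wedge\dd\theta_{j+1}=\Omega:=\frac{\sqrt3}2\dd k_1\wedge\dd k_2$. Hence
\begin{align*}
\dd h_1\wedge\dd h_2
&=\sum_{j,l}\sin\theta_j\cos\theta_l\,\dd\theta_j\wedge\dd\theta_l=-h_3\,\Omega,\\
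h_1\dd h_2-h_2\dd h_1
&=-\sum_{j,l}\cos(\theta_j-\theta_l)\,\dd\theta_l=\sum_jc_j\,\dd\theta_j .
\end{align*}
Also $\dd h_3=-\sum_lc_l\,\dd\phi_l$, and $\dd\theta_j\wedge\dd\phi_l$ equals
$2\Omega$ if $j=l$ and $-\Omega$ otherwise. So
\begin{align*}
N\,\dd k_1\wedge\dd k_2
&=-h_3\,\dd h_1\wedge\dd h_2-(h_1\dd h_2-h_2\dd h_1)\wedge\dd h_3\\
&=\Big(h_3^2+2\sum_jc_j^2-2\sum_{j<l}c_jc_l\Big)\Omega,
\end{align*}
which is the first claim.

For the second, view $h/|h|$ as a map from the torus
$\{(\theta_1,\theta_2)\}=(\R/2\pi\Z)^2$ to the unit sphere. With a suitable
orientation, its Jacobian with respect to $k$ is $N/|h|^3$. The preimages of
$(0,0,-1)$ are the solutions of \eqref{eq:dirac} with the plus sign, namely the three
points with $3\theta_2\equiv0$ and $\theta_1\equiv\theta_2+2\pi/3$. Since $N>0$
there, the degree is $3$, and the Jacobian integrates to $12\pi$. This torus covers
$\T$ three times, because $\Gamma$ has index $3$ in $\Z d_1+\Z d_2$. As $N/|h|^3$ is
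$\Gamma^*$-periodic, the claim follows.
\end{proof}

\subsection{Lack of quantisation}

\begin{theorem}\label{thm:example}
For every $\lambda\in\R$,
\begin{equation}\label{eq:exact}
\sigma\su{s}_{12}(K_\lambda,0)=\frac1{8\pi^2}\int_{\T}
\frac{N\,\dd k}{(|h|^2+\lambda^2|b|^2)^{3/2}} .
\end{equation}
As $|\lambda|$ grows from $0$ to $\infty$, this quantity decreases continuously and
strictly from $\frac1{2\pi}$ to $0$. As $\lambda\to0$,
\begin{equation}\label{eq:expansion}
\sigma\su{s}_{12}(K_\lambda,0)=\frac1{2\pi}-\kappa\lambda^2+O(\lambda^4),\qquad
\kappa=\frac3{16\pi^2}\int_{\T}\frac{N|b|^2}{|h|^5}\,\dd k>0 .
\end{equation}
\end{theorem}

\begin{proof}
We work at fixed $k$. By \eqref{eq:E}, the eigenvalues of $K_\lambda$ are $\pm E$ and
$P=\frac12(1-K_\lambda/E)$. So \eqref{eq:Jsc} and \eqref{eq:L} become
\[
J_1\su{conv}=\tfrac12s_z\,\partial_1K_0,\qquad
L_2=\frac\ii{4E^2}[P,\partial_2K_\lambda]
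=-\frac\ii{8E^3}[K_\lambda,\partial_2K_\lambda].
\]
Expand $\Tr\big(s_z\,\partial_1K_0\,[K_\lambda,\partial_2K_\lambda]\big)$ in powers
of $\lambda$. The linear term is the trace of a matrix that is off-diagonal in the
spin, so it vanishes. The quadratic term vanishes too: $[V,\partial_2V]$ acts on the
spin alone, while every term of $\partial_1K_0$ contains a traceless matrix $\rho_l$.
For the constant term, note that $K_0=(h_1,h_2,\pm h_3)\cdot\rho$ on the subspace
$s_z=\pm1$, and that
\[
\tr\big((p\cdot\rho)\,[p'\cdot\rho,\,p''\cdot\rho]\big)=4\ii\,p\cdot(p'\times p''),
\qquad p,p',p''\in\R^3 .
\]
The sign of $h_3$ cancels against the factor $s_z$, so each of the two subspaces
contributes $4\ii\,\partial_1h\cdot(h\times\partial_2h)=4\ii N$. Altogether
$\Tr(J_1\su{conv}L_2)=N/(2E^3)$, and \eqref{eq:exact} follows from \eqref{eq:tau} and
\eqref{eq:sigma}.

By Lemma \ref{lem:squares}, the value at $\lambda=0$ is $\frac1{2\pi}$, and $N\ge0$.
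The functions $N$ and $|b|^2$ are non-zero trigonometric polynomials, hence positive
almost everywhere. This gives strict monotonicity and $\kappa>0$. Continuity and the
limit at infinity follow by dominated convergence. Since $\min|h|>0$, we may expand
the integrand in $\lambda^2$ uniformly in $k$, which gives \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
By \eqref{eq:Jsc}, $\verti{[K_\lambda,S_z]}=|\lambda|\verti V$, whereas
$\dist(0,\spec K_\lambda)\ge\min|h|$. So $(K_\lambda,0)$ almost conserves the spin
for small $|\lambda|$. By \eqref{eq:expansion}, for small $|\lambda|$ the point of
$\frac1{2\pi}\Z$ nearest to $\sigma\su{s}_{12}(K_\lambda,0)$ is $\frac1{2\pi}$, and
its distance is at least $\kappa\lambda^2/2$. Take $C=\kappa/(2\verti V^2)$.
\end{proof}

\begin{remark}
The Fu--Kane--Mele index of $K_0$ is non-trivial, and the index is constant along
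continuous paths of periodic time-reversal symmetric insulators \cite{KM1}. By
Theorem \ref{thm:example}, the spin conductivity therefore takes all values in
$(0,\frac1{2\pi}]$ within a single topological phase. In particular, a non-trivial
index implies no positive lower bound on $|\sigma\su{s}_{12}|$.
\end{remark}

\end{document}
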